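\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Insurance with Price Impact:\\ A Sharp Bound on the Complexity of Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolistic insurer sequentially screens agents with dual utility, and his contracts move the price of the insured service. Di Giovan Paolo and Higueras (2025) show that, once global incentive constraints are dropped, optimal contracts have at most two items. We show that one item suffices in that relaxed problem, and we find the exact bound for the full problem. If the differences between the agents' distorted distributions span a space of dimension $r$, then $r+1$ items suffice, with no monotonicity condition on virtual values. The bound is sharp for every $r\ge1$ and every smooth distortion other than the identity. Without a bound on $r$, every contract is the unique optimal contract of nearly all agents in some economy. These lower bounds hold at the insurer's optimal price, and also for an insurer without price impact.
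\end{abstract}

\section{Introduction}
An insurance contract lists how much of a service the policyholder can obtain and what she pays for it. In practice the list is often short. \citet{DH}, henceforth DH, explain this in a model where a monopolistic insurer screens agents twice, first on their risk and then on their valuation of the service, and where coverage raises the service price. Their Theorem~1 states that each risk type receives either a simple deductible contract, which has one item, or a limited-coverage deductible contract, which has two. They attribute the second item to the insurer's price impact.

That theorem is proved for a relaxed problem, in which the first-period incentive constraints are replaced by an envelope formula. DH check the omitted constraints under an additional monotonicity assumption on virtual values. This leaves a natural question: how many items does the insurer need when \emph{all} incentive constraints are imposed?

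The answer depends on one number. The \emph{rank} $r$ of an economy is the dimension of the space spanned by the differences between the agents' distorted distribution functions. Our results are as follows.
\begin{enumerate}
\item \textbf{Upper bounds.} The relaxed problem always has a solution that uses only simple deductibles. The full problem always has a solution with at most $r+1$ items per contract (Theorem~\ref{thm:upper}). In particular, the two forms of DH are optimal in every economy of rank one, whatever the distribution of risk types.
\item \textbf{Sharpness.} For every $r\ge1$ and every smooth distortion other than the identity, there is an economy of rank $r$ in which every optimal menu gives at least $r+1$ items to nearly all agents (Theorem~\ref{thm:lower}). So the two-item conclusion is false for the full problem. It fails even in the parametric family that DH use as an illustration, where the exact bound is three (Proposition~\ref{prop:three}).
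\item \textbf{No restriction in general.} If the rank is unrestricted, any contract, including one with a continuum of items, is the unique optimal contract of nearly all agents in some economy (Theorem~\ref{thm:lower}).
\end{enumerate}
The lower bounds survive when the insurer chooses the service price, and also when he takes it as given (Theorem~\ref{thm:price}). Price impact alone therefore never calls for limited coverage, while binding incentive constraints can call for it without any price impact. For smooth economies of infinite rank, we bound the profit lost by limiting the number of items (Proposition~\ref{prop:approx}).

The upper bounds combine Carath\'eodory's theorem with purification across types. Most of the work is in the lower bounds. We write down multipliers for the incentive constraints first, and then solve for a type distribution that makes them valid. In the resulting economies, a large group of agents buys the target contract. A small group of riskier agents buys simple deductibles and is exactly indifferent to the target. Each indifference fixes one moment of the target, and there are enough of them to determine it.

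\paragraph{Related literature.} The model combines the sequential screening of \citet{CL} with the dual utility of \citet{Yaari}, which \citet{GMSZ} brought to monopoly insurance. \citet{AG} study implementability in the latter setting. As in \citet{KS}, a contract can be read as a lottery over deductibles in a static screening problem. \citet{Strausz} shows that lotteries are useless when the optimal deterministic mechanism has no bunching, and that they can help otherwise. We ask how many outcomes such lotteries need. If coverage is required to increase with risk at every valuation, the extreme-point theorem of \citet{YY} gives two items. Our lower bounds show that this requirement costs profit.

Complex optimal menus are known in multidimensional screening \citep{DDT,SSW,LNP}, where \citet{LN} show that almost any mechanism is uniquely optimal for some distribution. Here the first-period type is one-dimensional and ordered by stochastic dominance, the same distribution determines both values and costs, and the complexity lies inside a single contract. The support bound for moment problems that we use is classical \citep{Winkler}, as is purification \citep{DWW,Aumann}. Reading multipliers as flows between types follows \citet{RC} and \citet{CDW}. \citet{APV} also use a dual certificate for random mechanisms, in their case to rule lotteries out.

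Section~\ref{sec:model} presents the model. Section~\ref{sec:first} treats a given price and Section~\ref{sec:second} the choice of the price. Section~\ref{sec:ext} covers approximate optimality and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Model}\label{sec:model}
The model is that of DH. For a function $v(\theta,b)$ we write $v(\theta)$ for $v(\theta,\cdot)$, $\dot v$ for $\partial v/\partial\theta$ and $v'$ for $\partial v/\partial b$. We write $\ip{v_1}{v_2}=\int_0^\infty v_1v_2\,db$.

\paragraph{Agents and Services.} An agent first learns her risk type $\theta\in\Theta=[\lo,\hi]$, whose distribution $F$ has a continuous positive density $f$. She later learns her valuation $b\in[0,\bar b)$ of the service. Its distribution $H_\theta$ may have an atom at zero. The survival function $s(\theta,b)=1-H_\theta(b)$ is continuously differentiable, has a continuous cross derivative, and satisfies $\dot s\ge0$ and $s'<0$.

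Agents have dual utility. The distortion $g$ is increasing and continuously differentiable, with $g(0)=0$, $g(1)=1$ and $g(q)\le q$. Put
\[
\psi(q)=1-g(1-q),\qquad w(\theta,b)=\psi(s(\theta,b)).
\]
Supply $S$ is continuously differentiable, strictly increasing and unbounded, with $S(0)=0$. The service costs $p$ per unit, and $p+\beta$ for the uninsured, where $\beta\ge0$. An \emph{economy} is a tuple $(g,\beta,H,F,S)$. Let $p^N$ and $p^F$ be the market-clearing prices under no coverage and full coverage. As is implicit in DH, $p^F<\bar b$.

\paragraph{Contracts and Items.} By Lemma~3 of DH, a contract that is incentive compatible in the second period is described by a non-decreasing function $x(b)\in[0,1]$, the quantity consumed, which equals one for $b>p$. Thus $x$ is the distribution function of a probability measure $\mu$ on $[0,p]$. We identify the contract with $\mu$ and call the points of $[0,p]$ \emph{deductibles}.

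The \emph{number of items} of $\mu$ is the cardinality of its support. Indeed, $\sum_j\alpha_j\delta_{a_j}$ with $a_1<\dots<a_n$ is the contract whose $j$th item provides the quantity $\sum_{i\le j}\alpha_i$ for the payment $\sum_{i\le j}\alpha_ia_i$. One item is the simple deductible contract of DH. Two items are their limited-coverage deductible contract $\{(\alpha,D),(1,M)\}$, with $\alpha=\alpha_1$, $D=a_1$ and $M=\alpha_1a_1+\alpha_2a_2$.

Let $z_\mu(b)=\mu((b,\infty))$. If type $\theta$ buys $\mu$ at the premium $t$, her utility is $-t-\ip{z_\mu}{w(\theta)}$. Her expected demand is $\int s(\theta,a)\,\mu(da)$, and the insurer's expected payout is $\int(p-a)s(\theta,a)\,\mu(da)$.

\paragraph{The Insurer's Problem.} A menu is a measurable assignment of contracts $\mu_\theta$ and premiums to types. Write $z_\theta=z_{\mu_\theta}$, let $U(\theta)$ be the utility of type $\theta$, and let $R(\theta)=U(\lo)-U(\theta)$. The menu is incentive compatible if
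\begin{equation}\tag{$IC$}\label{IC}
Z(\theta,\tau):=\ip{z_\theta}{w(\tau)-w(\theta)}-R(\tau)+R(\theta)\ge0\qquad\text{for all }\theta,\tau .
\end{equation}
Here $Z(\theta,\tau)$ is what type $\tau$ loses by choosing the option of type $\theta$. Condition~\eqref{IC} implies the envelope formula
\begin{equation}\label{env}
R(\theta)=\int_{\lo}^{\theta}\ip{z_t}{\dot w(t)}\,dt,\qquad\text{so that}\qquad Z(\theta,\tau)=\int_\theta^\tau\ip{z_\theta-z_t}{\dot w(t)}\,dt .
\end{equation}
As in DH, all types participate, and participation binds for the lowest type (their Lemma~5). Hence $U(\lo)=-O(p)$, where $O(p)=\int_0^{p+\beta}w(\lo,b)\,db$. The market clears if
\begin{equation}\tag{$EQ$}\label{EQ}
\cD:=\iint s(\theta,a)\,\mu_\theta(da)\,dF(\theta)=S(p).
\end{equation}
For $p\in[p^N,p^F]$, the \emph{first-stage problem} is to maximize profit subject to \eqref{IC} and \eqref{EQ}. Its value is $\Pi(p)$. The \emph{relaxed problem}, which is problem $(P1)$ of DH, replaces \eqref{IC} by the formula for $R$ in \eqref{env}. The \emph{second-stage problem} is to maximize $\Pi$.

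Fix any $m\in\R$, to be read as a shadow price of the service, and define
\[
\sigma=w-s+(m-b)s',\qquad \cL_m=\int\big[R(\theta)-\ip{z_\theta}{\sigma(\theta)}\big]\,dF(\theta).
\]
The premium of type $\theta$ is $O(p)+R(\theta)-\ip{z_\theta}{w(\theta)}$. Also, $\int(m-a)s(\theta,a)\mu(da)=ms(\theta,0)+\ip{z_\mu}{(m-b)s'(\theta)-s(\theta)}$. Therefore
\begin{equation}\label{profit}
\text{profit}=\cL_m+O(p)+(m-p)\cD-m\int s(\theta,0)\,dF(\theta).
\end{equation}

\paragraph{Rank.} The \emph{rank} at the price $p$ is the dimension of the span of $\{w(\theta)-w(\lo):\theta\in\Theta\}$, viewed as functions on $[0,p]$. It depends on neither $f$ nor $S$. Suppose, for example, that $\theta$ is the probability of an accident, so that $H_\theta=1-\theta+\theta Q$ for a fixed distribution $Q$. The rank is then at most $n$ if $g$ is a polynomial of degree $n$. It is one if $\psi$ is a power function on the relevant range.

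\section{First Stage: Optimal Insurance Menus}\label{sec:first}
Our two main results give an upper bound on the number of items and show that it cannot be improved.

\begin{theorem}\label{thm:upper}
Fix an economy and a price $p\in[p^N,p^F]$, and let $r$ be the rank.
\begin{enumerate}[label=(\arabic*)]
\item The relaxed problem has a solution in which every contract is a simple deductible.
\item The first-stage problem has a solution. If $r<\infty$, it has a solution in which every contract has at most $r+1$ items. Indeed, every incentive compatible menu can be replaced by one with at most $r+1$ items per contract that gives the same profit, the same aggregate demand and the same utility to each type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $g$ be a distortion that is $C^\infty$ on $(0,1)$ and is not the identity. Let $\beta\ge0$ and $\delta\in(0,1)$.
\begin{enumerate}[label=(\arabic*)]
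\item For every integer $r\ge1$ there are $H,F,S$ and a price $p$ such that the rank is $r$ and every solution of the first-stage problem gives at least $r+1$ items to a mass of at least $1-\delta$ of types.
\item For every probability measure $\mu^*$ on $[0,\infty)$ with bounded support there are $H,F,S$ and a price $p$ such that every solution of the first-stage problem gives the contract $\mu^*$ to a mass of at least $1-\delta$ of types.
\end{enumerate}
\end{theorem}

One cannot take $\delta=0$ in part (2). Among menus with a single contract, the insurer maximizes a linear function under one linear constraint, so two items suffice.

The argument has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=*]
\item \textbf{Reducing the number of items.} We simplify each contract while preserving the moments that matter for incentives. This gives Theorem~\ref{thm:upper}.
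\item \textbf{Certifying optimality.} We give a condition that identifies all maximizers of $\cL_m$, and we apply it to an example with three items.
\item \textbf{Constructing economies.} We build primitives for which this condition selects a given contract. Together with the choice of $S$ in Section~\ref{sec:second}, this gives Theorem~\ref{thm:lower}.
\end{enumerate}

\subsection{Reducing the Number of Items}\label{sec:reduce}
The next three lemmas are stated in a slightly more general setting. Contracts belong to the set $\cM$ of probability measures on an interval $[0,\bar a]$, with a metric for weak convergence. The distribution $F$ has any density. In \eqref{IC} and \eqref{env}, $w$ is replaced by any \emph{kernel} $u$ such that $u$ and $\dot u$ are continuous. The objective $\cL$ is defined like $\cL_m$, with any bounded measurable \emph{surplus} $\sigma$.

\begin{lemma}[Compactness]\label{lem:compact}
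Let $\Phi:\Theta\times\cM\to\R^l$ be bounded, measurable in $\theta$ and continuous in $\mu$. For every sequence $(\mu^n,R_n)$ of incentive compatible menus there is an incentive compatible menu $(\mu,R)$ such that, along a subsequence, $R_n\to R$ uniformly and $\int\Phi(\theta,\mu^n_\theta)\,dF\to\int\Phi(\theta,\mu_\theta)\,dF$.
\end{lemma}

\begin{lemma}[Reduction]\label{lem:reduce}
Let $A:\Theta\times[0,\bar a]\to\R^n$, $n\ge0$, and $B:\Theta\times[0,\bar a]\to\R^l$ be continuous. For every measurable family $(\mu_\theta)$ there is a measurable family $(\nu_\theta)$, with at most $n+1$ items in each contract, such that
\[
\int A(\theta,\cdot)\,d\nu_\theta=\int A(\theta,\cdot)\,d\mu_\theta\ \text{ for all }\theta,\qquad \iint B\,d\nu_\theta\,dF=\iint B\,d\mu_\theta\,dF .
\]
\end{lemma}

Appendix~\ref{app:reduce} proves both lemmas and Theorem~\ref{thm:upper}. The point of Lemma~\ref{lem:reduce} is that a condition imposed type by type costs one item, while an aggregate condition costs none. Incentive compatibility depends on $r$ moments of each contract. Market clearing is an aggregate condition, so it can be met by giving different contracts to different types.

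This explains the limited coverage in DH's two-type example, where the type distribution has atoms. Under their sufficient condition for implementability (their Lemma~10), the supports of the solution are ordered across types, so only countably many types can have two items.

\subsection{An Optimality Certificate}\label{sec:cert}
Let $\rho$ be a bounded measurable function on $\Theta$. Let $\iota(\theta,\cdot)$ be a measurable family of nonnegative measures on $\Theta$ with bounded mass. We think of $\rho$ as a multiplier on the envelope formula, and of $\iota(\theta,d\tau)$ as a multiplier on the constraint $Z(\theta,\tau)\ge0$. The pair is \emph{balanced} if, for every Lipschitz function $\phi$ with $\phi(\lo)=0$,
\begin{equation}\label{bal}
\int\Big[\rho(\theta)\frac{d\phi}{d\theta}+\int(\phi(\tau)-\phi(\theta))\,\iota(\theta,d\tau)-\phi(\theta)\Big]\,dF(\theta)=0 .
\end{equation}
Define
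\[
K(\theta)=\sigma(\theta)-\rho(\theta)\dot u(\theta)-\int(u(\tau)-u(\theta))\,\iota(\theta,d\tau),\qquad \Lambda(\theta,a)=\int_0^aK(\theta,b)\,db .
\]

\begin{lemma}[Certificate]\label{lem:cert}
Let $(\rho,\iota)$ be balanced. Suppose that some incentive compatible menu satisfies, for almost every $\theta$:
\begin{enumerate}[label=(\alph*)]
\item $\mu_\theta$ is concentrated on the minimizers of $\Lambda(\theta,\cdot)$;
\item $Z(\theta,\tau)=0$ for $\iota(\theta,\cdot)$-almost every $\tau$.
\end{enumerate}
Then an incentive compatible menu maximizes $\cL$ if and only if it satisfies (a) and (b) for almost every $\theta$.
\end{lemma}

The proof is in Appendix~\ref{app:cert}. To interpret \eqref{bal}, consider a process that starts at $\lo$, drifts at the speed $\rho$ and jumps according to $\iota$. Then \eqref{bal} is the equation satisfied by its distribution at an independent exponential time with mean one. This lets us choose the multipliers first and obtain $F$ from them.

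\subsection{Three-Item Example}\label{sec:three}
DH illustrate their model with a quadratic distortion and a privately known accident probability. The bound of Theorem~\ref{thm:upper} is attained in this family.

\begin{proposition}\label{prop:three}
Let $g(q)=q^2$ and $H_\theta=1-\theta+\theta Q$. The first-stage problem always has a solution with at most three items per contract. For some $Q,F,S$ and $p$, every solution gives at least three items to a positive mass of types.
\end{proposition}

The proof is in Appendix~\ref{app:cert}. High types buy a simple deductible $a$. Low types buy a mixture of the deductibles $0$, $a$ and $p$. One of its two free weights is fixed by the indifference of the lowest type between the two contracts, and the other by market clearing.

\subsection{Economies That Require Many Items}\label{sec:many}
We measure money in units such that the support of the target contract lies in $[0,7/8]$.

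\begin{lemma}\label{lem:main}
Take $g,\beta,\delta$ as in Theorem~\ref{thm:lower}, and either an integer $r\ge1$ or a contract $\mu^*$ on $[0,7/8]$. There are $H$ with $\bar b=\infty$, $F$, and $m>3$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Among incentive compatible menus with bounded deductibles, $\cL_m$ has a maximizer whose deductibles lie in $[0,2]$.
\item In the first case, the rank at every $p\ge2$ is $r$, and every maximizer gives at least $r+1$ items to a mass of at least $1-\delta$. In the second case, every maximizer gives $\mu^*$ to a mass of at least $1-\delta$.
\item $w(\lo,b)>s(\theta,0)$ for all $\theta$ and all $b\le m+1+\beta$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:many}. We start from a distribution under which all small deductibles yield the same surplus, and we perturb it. Types in an interval $[-T,0]$ hold most of the mass and buy $\mu^*$. Each type $\tau\in(0,1]$ buys a simple deductible and is indifferent to $\mu^*$. These indifferences fix the moments $\ip{z_{\mu^*}}{\dot w(\tau)}$. With infinite rank, they determine $\mu^*$. With rank $r$, we also make $r+1$ deductibles slightly cheaper to provide than all others, and the $r$ moments determine their weights.

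\section{Second Stage: Price of Services}\label{sec:second}
One might hope that complex contracts arise only at prices the insurer would never choose. This is not so.

\begin{theorem}\label{thm:price}
In both parts of Theorem~\ref{thm:lower}, the economy can be chosen so that $p$ is the unique solution of the second-stage problem. In the same economy there is a price at which the same conclusions hold for every menu that maximizes profit subject to \eqref{IC} alone.
\end{theorem}

Appendix~\ref{app:second} proves Theorems~\ref{thm:lower} and~\ref{thm:price} together. By \eqref{profit}, equilibrium profit is $\cL_m$ plus a function of the price, and we choose $S$ so that both terms can be maximized at once. An insurer who takes the price $m$ as given simply maximizes $\cL_m$.

\section{Extension: Approximately Optimal Menus}\label{sec:ext}
When the rank is infinite, few items may still do well if the economy is close to one of low rank.

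\begin{proposition}\label{prop:approx}
Let $p\in(p^N,p^F)$. Suppose that $\ddot w$ exists and is continuous on $\Theta\times[0,p]$, and that $\int_0^p\dot w(\theta,b)\,db>0$ for all $\theta$. There is a constant $C$ with the following property. For every $n$-dimensional subspace $E$ of $L^1[0,p]$, some menu with at most $n+2$ items per contract satisfies \eqref{IC} and \eqref{EQ} and earns at least
\[
\Pi(p)-C\sup_\theta\dist_{L^1}(\ddot w(\theta),E).
\]
\end{proposition}

The proof is in Appendix~\ref{app:second}. Suppose, for instance, that $\ddot w$ extends to a bounded function that is holomorphic in $\theta$ on a fixed complex neighborhood of $\Theta$. Polynomial approximation in $\theta$ then gives subspaces for which the loss is exponentially small in $n$. So $O(\log(1/\eps))$ items earn within $\eps$ of the optimum. We do not claim that this rate is sharp.

\section{Conclusion}\label{sec:conc}
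The number of items that an insurer needs is governed by the incentive constraints across risk types. It is one when only the envelope formula is imposed, and $r+1$ in the worst case over economies of rank $r$. Without a restriction on how risk types differ, optimality places no restriction on the shape of a contract. Our lower bounds use specially constructed economies. It remains open how many items a generic economy needs, and how many the accident-probability model needs under a general distortion.

\appendix
\section{Proofs of Results in Section~\ref{sec:reduce}}\label{app:reduce}
We use three standard results.
\begin{enumerate}[label=(R\arabic*)]
\item \citep{Artstein} Let $y_n:\Theta\to\R^l$ be measurable and uniformly bounded, with $\int y_n\,dF$ convergent. There is a measurable $y$ such that $\int y\,dF=\lim\int y_n\,dF$ and $y(\theta)$ is a limit point of $(y_n(\theta))$ for almost every $\theta$.
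\item \citep{Aumann} Let $F$ be atomless, and let $Y$ be a bounded measurable correspondence with nonempty compact values in $\R^l$. The integral of any measurable selection of the convex hull of $Y$ is the integral of a measurable selection of $Y$.
\item \citep[Theorems 18.13 and 18.17]{AB} A measurable correspondence $E$ with nonempty compact values in $\cM$ has a measurable selection. If $\Phi$ is as in Lemma~\ref{lem:compact} and $y$ is measurable with $y(\theta)\in\Phi(\theta,E(\theta))$ almost everywhere, the selection $\nu$ can be chosen so that $\Phi(\theta,\nu_\theta)=y(\theta)$ almost everywhere.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The functions $R_n$ are uniformly Lipschitz and vanish at $\lo$. Pass to a subsequence along which $R_n\to R$ uniformly and the integrals converge. Let
\[
E(\theta)=\{\nu\in\cM:\ R(\tau)-R(\theta)\le\ip{z_\nu}{u(\tau)-u(\theta)}\text{ for all }\tau\}.
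\]
This correspondence has a closed graph, and $E(\theta)$ contains every limit point of $(\mu^n_\theta)$. Apply (R1) to $y_n(\theta)=\Phi(\theta,\mu^n_\theta)$. Since $\cM$ is compact, $y(\theta)\in\Phi(\theta,E(\theta))$ almost everywhere. The selection given by (R3), together with $R$, is the required menu.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Contracts with at most $n+1$ items form a compact subset of $\cM$. Let $E(\theta)$ consist of those that give $A(\theta,\cdot)$ the same integral as $\mu_\theta$ does. Let $Y(\theta)=\{\int B(\theta,\cdot)\,d\nu:\nu\in E(\theta)\}$. Both correspondences are measurable and compact-valued.

Fix $\theta$. By Carath\'eodory's theorem, some finitely supported contract gives $(A,B)$ the same integral as $\mu_\theta$. The contracts on this finite support that preserve the integral of $A$ form a polytope defined by nonnegativity and $n+1$ equations. Its vertices have at most $n+1$ items. Hence $E(\theta)$ is nonempty, and $\int B(\theta,\cdot)\,d\mu_\theta$ lies in the convex hull of $Y(\theta)$. Now apply (R2) and (R3).
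\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Both problems are feasible, because a menu with a single contract $\alpha\delta_0+(1-\alpha)\delta_p$ clears the market for some $\alpha\in[0,1]$. By \eqref{profit}, both amount to maximizing $\cL_m$ at a fixed level of demand, for any fixed $m$.

(1) By \eqref{env} and Fubini's theorem, $\cL_m=\iint\Psi\,d\mu_\theta\,dF$, where
\[
\Psi(\theta,a)=\int_0^a\Big[\frac{1-F(\theta)}{f(\theta)}\dot w(\theta,b)-\sigma(\theta,b)\Big]db .
\]
A solution exists by (R1) and (R3), applied to a maximizing sequence with $E(\theta)=\cM$. Apply Lemma~\ref{lem:reduce} to it, with $n=0$ and $B=(\Psi,s)$.

(2) Existence follows from Lemma~\ref{lem:compact} with $\Phi(\theta,\mu)=(\ip{z_\mu}{\sigma(\theta)},\int s(\theta,\cdot)\,d\mu)$. Let $e_1,\dots,e_r$ be a basis of the space that defines the rank. Given an incentive compatible menu, apply Lemma~\ref{lem:reduce} with $A_i(\theta,a)=\int_0^ae_i\,db$ and $B(\theta,a)=(\int_0^a\sigma(\theta,b)\,db,\ s(\theta,a))$. Adjust the premiums so that $U$ is unchanged. Each $\ip{z_\theta}{w(\tau)-w(\theta)}$ is unchanged, so \eqref{IC} still holds. The choice of $B$ preserves $\cL_m$ and $\cD$, and hence profit.
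\end{proof}

\section{Proofs of Results in Sections~\ref{sec:cert} and~\ref{sec:three}}\label{app:cert}
\begin{proof}[Proof of Lemma~\ref{lem:cert}]
For an incentive compatible menu, \eqref{env} and the definitions of $K$ and $Z$ give, almost everywhere,
\[
\ip{z_\theta}{\sigma(\theta)}=\int\Lambda(\theta,a)\,\mu_\theta(da)+\rho(\theta)\frac{dR}{d\theta}+\int\big[R(\tau)-R(\theta)+Z(\theta,\tau)\big]\iota(\theta,d\tau).
\]
Integrate and use \eqref{bal} with $\phi=R$ to get
\[
\cL=-\int\Big[\int\Lambda(\theta,a)\,\mu_\theta(da)+\int Z(\theta,\tau)\,\iota(\theta,d\tau)\Big]dF\le-\int\min_a\Lambda(\theta,a)\,dF .
\]
Equality holds exactly when (a) and (b) hold almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Put $y=1-Q$. Then $w=2\theta y-\theta^2y^2$, so the rank is at most two and Theorem~\ref{thm:upper} gives the first statement.

\medskip\noindent\textbf{Step 1: Primitives.} Let $p=1/5$, $m=1$, $\theta_1=\lo=1/10$ and $\theta_2=1/2$. Let $P(a)=a(1/5-a)(a-1/10)^2$. On $[0,p]$, let $y$ solve
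\[
(1-b)y'=-y/4+\eta P',\qquad y(0)=1 .
\]
For $\eta=0$ the solution is $(1-b)^{1/4}$. Take $\eta>0$ small, so that $y'<0$ and $y_1:=y(1/10)>0.95$. Extend $y$ to a continuously differentiable survival function on $[0,\infty)$ with $y'<0$. On $[0,p]$,
\begin{gather*}
\dot w=2y(1-\theta y),\qquad w(\tau)-w(\theta)=(\tau-\theta)\dot w(\theta)-(\tau-\theta)^2y^2,\\
\sigma=\tfrac38\theta\dot w-\tfrac14\theta^2y^2+\eta\theta P' .
\end{gather*}

\noindent\textbf{Step 2: A family of menus.} Let $\nu^t=(1-t)\delta_{1/10}+t(\alpha\delta_0+(1-\alpha)\delta_p)$ for $t\in[0,1]$. Let $\xi=z_{\nu^0}-z_{\nu^1}$, which equals $\alpha$ on $[0,1/10)$ and $\alpha-1$ on $[1/10,p)$. Choose $\alpha\in(0,1)$ such that $\ip{\xi}{\dot w(3/10)}=0$. Then $\ip{\xi}{v}>0$ whenever $v/\dot w(3/10)$ is strictly decreasing in $b$. This applies to $v=y^2$. For $\eta=0$ it also applies to $v=y'$, since the ratio is $-1/(8y^4(1-0.3y))$. Hence, for small $\eta$, both $\gamma:=\ip{\xi}{y^2}$ and $\ip{\xi}{y'}$ are positive.

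With a suitable difference in premiums, the gain of type $\tau$ from choosing $\nu^t$ instead of $\nu^0$ is
\begin{equation}\label{gain}
t\gamma(\tau-\theta_1)(\theta_2-\tau).
\end{equation}
So the menu $M^t$ that gives $\nu^t$ to types in $[\theta_1,\theta_2]$ and $\nu^0$ to higher types is incentive compatible. Types $\theta_1$ and $\theta_2$ are indifferent between its two options. Since $\int y\,d\nu^t=\int y\,d\nu^0-t\ip{\xi}{y'}$, demand under $M^t$ is strictly decreasing in $t$.

\medskip\noindent\textbf{Step 3: Multipliers.} For $\theta\in[\theta_1,\theta_2]$ let $\iota(\theta,\cdot)=\lambda(\theta)(\delta_{\theta_1}+\delta_{\theta_2})$, where
\[
\lambda(\theta)=\frac{\theta^2}{4[(\theta-\theta_1)^2+(\theta_2-\theta)^2]},\qquad \rho(\theta)=\tfrac38\theta-\lambda(\theta)(\theta_1+\theta_2-2\theta).
\]
We have $(\theta_1+\theta_2-2\theta)(\theta_2-\theta_1)=(\theta_2-\theta)^2-(\theta-\theta_1)^2$, so $\rho\ge\frac38\theta-\frac58\theta^2>0$. Also $K=\eta\theta P'$, so the minimizers of $\Lambda(\theta,\cdot)$ are $0$, $1/10$ and $p$.

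For $\theta>\theta_2$ let $\iota(\theta,\cdot)=\frac18\delta_{\theta_1}$ and
\[
n(\theta)=\tfrac14\theta^2-\tfrac18(\theta-\theta_1)^2>0,\qquad \rho(\theta)=\tfrac38\theta+\tfrac18(\theta-\theta_1)-\frac{n(\theta)y_1}{2(1-\theta y_1)} .
\]
This expression for $\rho$ exceeds $3/16-1/16$ at $\theta=1/2$, and it is below $1/2-9.5/8$ at $\theta=1$. Let $\hi\in(1/2,1)$ be its first zero. For $\theta\in(\theta_2,\hi]$,
\[
K=\frac{n(\theta)\dot w}{2}\Big[\frac{y_1}{1-\theta y_1}-\frac{y}{1-\theta y}\Big]+\eta\theta P' .
\]
The bracket is negative for $b<1/10$ and positive for $b>1/10$, and $1/10$ minimizes $P$ on $[0,p]$. So $1/10$ is the only minimizer of $\Lambda(\theta,\cdot)$.

Let $f=\Gamma/\rho$, where $\Gamma(\theta_1)=1$, $d\Gamma/d\theta=-(1+\iota(\theta,\Theta))f$ away from $\theta_2$, and $\Gamma$ jumps up at $\theta_2$ by $\int_{\theta_1}^{\theta_2}\lambda f\,d\theta$. Since $\rho$ is Lipschitz near $\hi$ and vanishes there, $\Gamma(\theta)\to0$ as $\theta\to\hi$. The function $f$ is positive, and it is integrable because $f\le-d\Gamma/d\theta$. Integrating $\int\Gamma\,d\phi$ by parts gives \eqref{bal}. Rescale $f$ to be a probability density.

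\medskip\noindent\textbf{Step 4: The maximizers.} By Lemma~\ref{lem:cert}, every $M^t$ maximizes $\cL_1$. Consider any maximizer. Almost every type above $\theta_2$ receives $\nu^0$. Type $\theta_1$ is indifferent to this option by (b), and type $\theta_2$ is indifferent to it by continuity of $U$. Almost every type in $(\theta_1,\theta_2)$ receives a contract $\nu$ on $\{0,1/10,p\}$ to which $\theta_1$ and $\theta_2$ are also indifferent. As $w(\theta_2)-w(\theta_1)=\frac25\dot w(3/10)$, we get $\ip{z_{\nu^0}-z_\nu}{\dot w(3/10)}=0$. Hence $\nu=\nu^t$ for some $t$, and the gain from this option is \eqref{gain}. Every type in $(\theta_1,\theta_2)$ strictly prefers a larger $t$, so $t$ is the same for almost all of them. Thus a maximizer with the demand of $M^{1/2}$ equals $M^{1/2}$ almost everywhere, and $\nu^{1/2}$ has three items.

\medskip\noindent\textbf{Step 5: A continuous density.} Take continuous positive densities $f_n\to f$ in $L^1$. Take linear supply functions $S_n$ such that $M^{1/2}$ clears the market at $p$ under $f_n$. Suppose that, for every $n$, some first-stage solution gives at most two items to almost all types. Under $f_n$, it has the same demand as $M^{1/2}$ and at least the same value of $\cL_1$. All integrands are uniformly bounded, so the same holds under $f$ up to a vanishing error. Apply Lemma~\ref{lem:compact}, adding to $\Phi$ the distance from $\mu$ to the set of contracts with at most two items. We obtain a maximizer under $f$ that has the demand of $M^{1/2}$ and at most two items almost everywhere. This contradicts Step~4.
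\end{proof}

\section{Proof of the Result in Section~\ref{sec:many}}\label{app:many}
\begin{proof}[Proof of Lemma~\ref{lem:main}]
We call the two cases of the lemma the \emph{finite} case and the \emph{general} case.

\medskip\noindent\textbf{Step 1: A baseline distribution and its perturbations.} There is a $q$ with $\psi(q)>q$. Between $q$ and the largest fixed point of $\psi$ below $q$, the function $\psi$ rises and stays above the diagonal. So there is a nondegenerate compact interval $J\subset(0,1)$ on which $\psi$ has a positive derivative and $\psi(\min J)>\max J$. Let $\chi$ be the inverse of $\psi$ on $J$.

For $m>3$, choose a smooth $\omega>0$ on $[0,m+1+\beta]$ such that $(m-b)\omega(b)$ equals one on $[0,7/8]$ and is less than one elsewhere, and such that $\int\omega\le3/m$. Let $s_0$ solve $s_0'=-\omega\cdot(\psi(s_0)-s_0)$, starting from the midpoint of $J$. Fix $m$ so large that $s_0$ stays in the interior of $J$. Extend $s_0$ smoothly to $[0,\infty)$, with $s_0'<0$ and an exponential tail. Put $w_0=\psi(s_0)$ and $\sigma_0=w_0-s_0+(m-b)s_0'$. Then
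\[
\sigma_0=0\ \text{ on }[0,7/8],\qquad\sigma_0>0\ \text{ on }(7/8,\infty).
\]
For a function $v$ on $[0,2]$ close to $w_0$, define
\[
\cS[v]=v-\chi(v)+(m-b)\,\partial_b\chi(v),\qquad L_v\phi=\phi-\chi'(v)\phi+(m-b)\,\partial_b(\chi'(v)\phi).
\]
So $\cS[w_0]=\sigma_0$, and $L_v$ is the derivative of $\cS$ at $v$. The first-order operator $L=L_{w_0}$ has smooth coefficients. Its leading coefficient $\lambda=(m-b)\chi'(w_0)$ is positive on $[0,2]$.

Fix a smooth $\zeta\ge0$ that equals one on $[0,1]$ and zero on $[3/2,\infty)$. We will construct a function $u$ with $\dot u>0$ and set
\begin{equation}\label{econ}
s(\theta,b)=\chi\big(w_0(b)+\eps\zeta(b)u(\theta,b)\big)\ \text{ for }b\le2,\qquad s(\theta,b)=s_0(b)\ \text{ for }b>2 .
\end{equation}
The functions $u$ below have continuous $u'$, $\dot u$ and $\dot u'$. So for small $\eps>0$, $s$ satisfies the assumptions of Section~\ref{sec:model}. It takes values in $J$ for $b\le m+1+\beta$, which gives part (3).

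Replacing all deductibles above $2$ by $2$ preserves \eqref{IC} and $R$. It strictly raises $\cL_m$ unless it affects only a null set of types. We may therefore restrict deductibles to $[0,2]$, and Lemma~\ref{lem:compact} gives part (1). After dividing $R$ by $\eps$, the objective $\cL_m/\eps$ is the objective $\cL$ with kernel $\zeta u$ and surplus
\begin{equation}\label{surplus}
\sigma_0/\eps+\hat\sigma_\eps,\qquad\text{where }\hat\sigma_\eps(\theta)=\big(\cS[w_0+\eps\zeta u(\theta)]-\sigma_0\big)/\eps .
\end{equation}

\noindent\textbf{Step 2: The kernel.} In the finite case, let $a_j=\frac18+\frac{3j}{4r}$ for $j=0,\dots,r$. Let $\mu^*$ have support $\{a_0,\dots,a_r\}$. Its weights are equal if $r\ge2$, and are chosen in Step~4 if $r=1$. For $\theta\in[0,1]$ define
\[
\begin{array}{lll}
\text{finite case:}& P(a)=\prod_j(a-a_j)^2,& k(\theta,b)=(1+\theta e^{-b})^{r-1};\\[2pt]
\text{general case:}& P=0,& k(\theta,b)=1+(\theta-b/2)_+^3 .
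\end{array}
\]
Let $k(\theta)=k(0)=1$ for $\theta<0$ and $k(\theta)=k(1)$ for $\theta>1$. Write $z^*=z_{\mu^*}$. Given smooth functions $G>0$ and $u_0$ on $[0,2]$, set
\begin{equation}\label{defu}
u(\theta,b)=u_0(b)+G(b)\int_0^\theta k(t,b)\,dt .
\end{equation}
In the finite case, the functions $k(\theta)$, $\theta\in[0,1]$, span the polynomials in $e^{-b}$ of degree at most $r-1$. So the rank of \eqref{econ} is $r$. We need two more properties.
\begin{enumerate}[label=(K\arabic*)]
\item If $\tau>\theta$, then $k(\tau,b)/k(\theta,b)$ is non-increasing in $b$.
\item If $\nu$ is concentrated on the zeros of $P$ in $[0,7/8]$ and $\ip{z_\nu-z^*}{\dot u(\tau)}=0$ for all $\tau\in[0,1]$, then $\nu=\mu^*$.
\end{enumerate}
Property (K1) is direct in the finite case. In the general case it holds because $\log(1+y_+^3)$ is convex for $y\le1$. For (K2) in the finite case, $z_\nu-z^*$ is constant on each of the $r$ intervals $[a_{j-1},a_j)$ and vanishes elsewhere. It changes sign at most $r-1$ times. Some nonzero polynomial in $e^{-b}$ of degree at most $r-1$ has the same sign pattern, so orthogonality forces $z_\nu=z^*$. In the general case, differentiating four times in $\tau$ gives $(z_\nu-z^*)G=0$ almost everywhere.

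For $\theta\le1$ define $a(\theta)\in[0,7/8]$ by
\begin{equation}\label{ce}
\int_0^{a(\theta)}\dot u(\theta,b)\,db=\ip{z^*}{\dot u(\theta)} .
\end{equation}
This function is continuous. The difference $z^*-\mathbf 1_{[0,a(\theta))}$ is nonpositive below $a(\theta)$, nonnegative above it, and orthogonal to $\dot u(\theta)$. By (K1), its inner product with $\dot u(\tau)$ is nonpositive for $\tau>\theta$. Hence $a$ is non-increasing.

\medskip\noindent\textbf{Step 3: A sufficient condition.} Let $T>0$. Let $\rho>0$ be continuous on $[-T,1]$, and put $\hi=1+\rho(1)$. Let $\iota(\theta,\tau)$ be continuous on $[-T,0]\times[0,1]$ and positive for $\theta<0$. Let $\eta\ge0$, with $\eta>0$ in the finite case. Suppose that a continuous function $\hat\sigma$ on $[-T,\hi]\times[0,2]$ satisfies the following for $b\in[0,1]$.
\begin{enumerate}[label=(C\arabic*)]
\item For $\theta\in[-T,0]$: $\ \hat\sigma(\theta)=\rho(\theta)\dot u(\theta)+\int_0^1(u(\tau)-u(\theta))\iota(\theta,\tau)\,d\tau+|\theta|\eta P'$.
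\item For $\theta\in(0,1]$: $a(\theta)$ is the only minimizer of $a\mapsto\int_0^a[\hat\sigma(\theta,b)-\rho(\theta)\dot u(\theta,b)]\,db$ on $[0,1]$.
\item $\hat\sigma$ is strictly increasing in $\theta$ on $[1,\hi]$.
\end{enumerate}

\begin{claim}
There is a continuous positive density $f$ on $\Theta=[-T,\hi]$ such that
\begin{equation}\label{mass}
F(0)\ge1-\exp\Big(-\int_{-T}^0\frac{d\theta}{\rho(\theta)}\Big)-\max\iota ,
\end{equation}
and the following holds for all $N\ge N_0$. With kernel $\zeta u$ and surplus $N\sigma_0+\hat\sigma$, every maximizer of $\cL$ gives $\mu^*$ to almost every type in $[-T,0]$, and some maximizer uses only deductibles in $[0,7/8]$. The threshold $N_0$ can be chosen to depend only on $\sigma_0$, $\zeta$ and upper bounds for $|\hat\sigma|$, $|u|$, $\dot u$, $\rho$ and $\iota$.
\end{claim}

To prove the claim, set $\rho(\theta)=\hi-\theta$ on $[1,\hi]$. Let $\iota(\theta,\cdot)$ be the measure with density $\iota(\theta,\tau)$ on $[0,1]$ if $\theta\le0$, and the zero measure otherwise. Let $I(\theta)$ be its mass. Define $f=\Gamma/\rho$, where $\Gamma$ is continuous, $\Gamma(-T)=1$, and
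\[
\frac{d\Gamma}{d\theta}=\begin{cases}-(1+I(\theta))f(\theta)&\text{on }(-T,0),\\ -f(\theta)+\int_{-T}^0\iota(t,\theta)f(t)\,dt&\text{on }(0,1),\\ -f(\theta)&\text{on }(1,\hi).\end{cases}
\]
These linear equations give a continuous positive $f$. On the last interval $f$ is constant and $\Gamma(\hi)=0$. Integration by parts shows that, for every Lipschitz $\phi$, the left side of \eqref{bal} equals $-\phi(-T)$. So $(\rho,\iota)$ is balanced, and taking $\phi=1$ shows that $\int f=1$. Moreover, $1-\Gamma(0)\le(1+\max\iota)F(0)$ and $\Gamma(0)\le\exp(-\int_{-T}^0d\theta/\rho)$. This gives \eqref{mass}.

For $\theta>1$, let $a(\theta)$ be the smallest minimizer of the integral in (C2). By (C3), and since $\rho$ decreases and $\dot u$ is constant in $\theta$ there, the integrand is strictly increasing in $\theta$ on $[1,\hi]$. Hence $a$ is non-increasing on all of $\Theta$. Consider the menu that gives $\mu^*$ to types $\theta\le0$ and $\delta_{a(\theta)}$ to types $\theta>0$, with $R$ defined by \eqref{env}. By \eqref{ce}, $\ip{z_t}{\dot u(t)}=\int_0^{a(t)}\dot u(t,b)\,db$ for every $t$. For $\theta>0$, monotonicity of $a$ and \eqref{env} give $Z(\theta,\tau)\ge0$. For $\theta\le0$, the integrand $\ip{z^*-z_t}{\dot u(t)}$ is zero for $t\le1$ and nonnegative for $t>1$. So the menu is incentive compatible and satisfies (b) of Lemma~\ref{lem:cert}.

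Write $K=N\sigma_0+\hat K$, where $\hat K$ does not depend on $N$. If $N\int_0^1\sigma_0>2\sup|\hat K|$, then $\Lambda(\theta,a)>0=\Lambda(\theta,0)$ for $a\in[1,2]$. The function $\int_0^a\sigma_0$ is zero on $[0,7/8]$ and positive beyond. So for $\theta<0$, by (C1), the minimizers of $\Lambda(\theta,\cdot)$ are the zeros of $P$ in $[0,7/8]$. For $\theta\in(0,1]$ the only minimizer is $a(\theta)$, and for $\theta>1$ it is one of the minimizers. Thus the menu satisfies (a), and it is a maximizer.

Now take any maximizer. By (a), it gives $\delta_{a(\tau)}$ to almost every $\tau\in(0,1]$. Hence $dR/d\tau=\ip{z^*}{\dot u(\tau)}$ almost everywhere on $(0,1)$. For almost every $\theta<0$, the contract $\mu_\theta$ is concentrated on the zeros of $P$ in $[0,7/8]$. By (b) and continuity, $Z(\theta,\tau)=0$ for all $\tau\in[0,1]$. Differentiating in $\tau$ gives $\ip{z_\theta-z^*}{\dot u(\tau)}=0$ on $[0,1]$. By (K2), $\mu_\theta=\mu^*$. This proves the claim.

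\medskip\noindent\textbf{Step 4: The linearized problem.} We first meet (C1)--(C3) with $\hat\sigma(\theta)=L(\zeta u(\theta))$, which is the limit of $\hat\sigma_\eps$. Let $\bar k(b)=\int_0^1(1-t)k(t,b)\,dt$. This function is smooth on $[0,2]$; in the general case it equals $\frac12+\frac1{20}(1-b/2)^5$. Unless $r=1$, we have $\bar k'<0$ on $[0,1]$. Let $G$ solve the linear differential equation
\[
LG=(\kappa-C\bar k)G-\eta P',\qquad G(0)=1,
\]
on $[0,2]$. For $\eta=0$, and hence for small $\eta$, $G$ is positive. Define
\[
\ell(\theta,b)=\frac{L(Gk(\theta))}{Gk(\theta)}=\kappa-C\bar k-\eta\frac{P'}{G}+\lambda\frac{k'(\theta,b)}{k(\theta,b)} .
\]
Choose $C>0$ large, then $\kappa>0$ large, and then $\eta>0$ small (or $\eta=0$ in the general case). This ensures that, for all $\theta$ and all $b\in[0,1]$, we have $\ell>0$ and, unless $r=1$, $\ell'>0$. Next choose $T>0$ with $CT<\delta/4$, and $c>\kappa T+CT^2$. Let $u_0$ solve $Lu_0=cG$, and define $u$ by \eqref{defu}. On $[0,1]$,
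\begin{equation}\label{sig}
\hat\sigma(\theta)=cG+\int_0^\theta\ell(t)Gk(t)\,dt .
\end{equation}
Condition (C3) holds because $\ell>0$.

For $\theta\le0$ we have $\hat\sigma(\theta)=cG-|\theta|LG$ and $\int_0^1(u(\tau)-u(\theta))\,d\tau=G(\bar k+|\theta|)$. So (C1) holds with
\[
\iota(\theta,\tau)=C|\theta|,\qquad\rho(\theta)=c-\kappa|\theta|-C\theta^2>0 .
\]
As $c$ decreases to $\kappa T+CT^2$, the integral $\int_{-T}^0d\theta/\rho$ tends to infinity. Fix $c$ so that the right side of \eqref{mass} exceeds $1-\delta/2$.

It remains to check (C2). Suppose first that we are not in the case $r=1$. By \eqref{sig},
\[
\frac{\hat\sigma(\theta,b)}{\dot u(\theta,b)}=\frac{c}{k(\theta,b)}+\int_0^\theta\ell(t,b)\frac{k(t,b)}{k(\theta,b)}\,dt .
\]
For $\theta\in(0,1]$ this ratio is positive and strictly increasing in $b\in[0,1]$, by (K1) and the properties of $\ell$. Let $\rho(\theta)$ be its value at $b=a(\theta)$. Then (C2) holds, $\rho$ is continuous, and $\rho(\theta)\to c$ as $\theta\downarrow0$.

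If $r=1$, then $k=1$ and $\hat\sigma(\theta)=\rho(\theta)G-\theta\eta P'$, with $\rho(\theta)=c+\theta(\kappa-C/2)$. This is positive for $\theta\ge0$ once $\kappa>C/2$. The polynomial $P(a)=(a-\frac18)^2(a-\frac78)^2$ has its only maximum on $[0,1]$ at $1/2$. Choose the weights of $\mu^*$ so that $a(\theta)=1/2$ in \eqref{ce}. Then (C2) holds.

\medskip\noindent\textbf{Step 5: The finite case.} Use the $u$ and $f$ of Step~4 in \eqref{econ}. Let $\cL^0$ be the objective in the claim with $N=N_0$. The set of incentive compatible menus does not depend on $\eps$, and $\hat\sigma_\eps\to\hat\sigma$ uniformly. Since $\sigma_0\ge0$, \eqref{surplus} gives $\cL_m/\eps\le\cL^0+o(1)$ as $\eps\to0$, uniformly over menus. Equality holds for the maximizer of $\cL^0$ whose deductibles lie in $[0,7/8]$. So along any sequence of maximizers of $\cL_m$ with $\eps\to0$, the value of $\cL^0$ tends to its maximum.

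Apply Lemma~\ref{lem:compact}, adding the coordinate $\mathbf 1_{\theta\le0}\dist(\mu,\mu^*)$ to $\Phi$. Every limit menu maximizes $\cL^0$. By the claim, $\int_{-T}^0\dist(\mu_\theta,\mu^*)\,dF\to0$, uniformly over the maximizers of $\cL_m$. Contracts with at most $r$ items form a compact set that does not contain $\mu^*$. So for small $\eps$, a mass of less than $\delta/2$ of the types in $[-T,0]$ receives such a contract. Since $F(0)>1-\delta/2$, part (2) follows.

\medskip\noindent\textbf{Step 6: The general case.} Here we meet (C1)--(C3) for $\hat\sigma_\eps$ itself. Keep $u_0$, and in \eqref{defu} replace $G$ by
\[
G_\eps=\frac{\cS[w_0+\eps u_0]-\sigma_0}{c\,\eps} .
\]
As $\eps\to0$, $G_\eps$ converges to $Lu_0/c=G$ on $[0,2]$, together with all its derivatives. For $b\in[0,1]$, formula \eqref{sig} now holds exactly for $\hat\sigma_\eps$, with $G_\eps$ in place of $G$ and
\[
\ell_\eps(\theta)=\frac{L_{w_0+\eps u(\theta)}(G_\eps k(\theta))}{G_\eps k(\theta)}
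\]
in place of $\ell$. Because $k$ is twice continuously differentiable in $b$, we have $\ell_\eps\to\ell$ and $\ell_\eps'\to\ell'$ uniformly on bounded sets of types. So for small $\eps$ the argument of Step~4 gives (C2) and (C3), with $\rho$ and $\hi$ bounded uniformly in $\eps$.

For $\theta\in[-T,0]$ and $b\in[0,2]$, let
\[
V(\theta,b)=\kappa-C\bar k(b)-\int_0^1\ell_\eps(t\theta,b)\,dt .
\]
Since $k=1$ for these types, $V$ is smooth. It tends to zero uniformly with its first five derivatives in $b$. For $b\in[0,1]$,
\[
\hat\sigma_\eps(\theta)=G_\eps\big[c-\kappa|\theta|+|\theta|(C\bar k+V(\theta))\big].
\]
We absorb $V$ into the multipliers. Define
\[
j(\theta,\tau)=-\frac16\frac{\partial^5}{\partial\tau^5}\big[\zeta(2\tau)V(\theta,2\tau)\big],\qquad\tau\in[0,1].
\]
The bracket vanishes near $\tau=1$. So Taylor's formula at $1$ gives $\frac14\int_0^1j(\theta,\tau)(\tau-b/2)_+^4\,d\tau=V(\theta,b)$ for $b\in[0,1]$. Also, $u(\tau)-u(\theta)=G_\eps[\tau+|\theta|+\frac14(\tau-b/2)_+^4]$ for $\tau\in[0,1]$. Hence (C1) holds with
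\[
\iota(\theta,\tau)=|\theta|\,(C+j(\theta,\tau)),\qquad\rho(\theta)=c-\kappa|\theta|-C\theta^2-|\theta|\int_0^1(\tau+|\theta|)\,j(\theta,\tau)\,d\tau .
\]
As $\eps\to0$, $j\to0$ uniformly. So for small $\eps$ the required positivity holds, $\rho(0)=c$, and the right side of \eqref{mass} still exceeds $1-\delta/2$. The threshold $N_0$ is bounded uniformly in $\eps$, so we may apply the claim with $N=1/\eps$. By \eqref{surplus}, every maximizer of $\cL_m$ gives $\mu^*$ to almost every type in $[-T,0]$. This proves part (2).
\end{proof}

\section{Proofs of Results in Sections~\ref{sec:second} and~\ref{sec:ext}}\label{app:second}
\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:price}]
Changing the unit of money rescales $b$, $p$, $\beta$ and the deductibles, and it preserves the model. So we may assume that $\mu^*$ is supported in $[0,7/8]$. Take $H,F,m$ from Lemma~\ref{lem:main}. Fix a maximizer of $\cL_m$ with deductibles in $[0,2]$, and let $\cD^*>0$ be its demand. By part (3) of the lemma, $w(\lo,b)>\cD^*$ for $b\le m+1+\beta$. For $p_0\in(m,m+1)$ define
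\[
S(p)=\cD^*\Big(\frac p{p_0}\Big)^e,\qquad e=\frac{p_0\,[w(\lo,p_0+\beta)-\cD^*]}{(p_0-m)\,\cD^*} .
\]
Take $p_0$ close enough to $m$ that $e>1$. Then $S$ is an admissible supply function, and it is convex. Let $Y(p)=O(p)+(m-p)S(p)$, so that
\[
Y'(p)=w(\lo,p+\beta)-S(p)-(p-m)S'(p).
\]
This derivative is positive for $p\le m$, strictly decreasing for $p\ge m$, and zero at $p_0$. So $p_0$ is the only maximizer of $Y$.

By \eqref{profit}, a menu that satisfies \eqref{IC} and \eqref{EQ} at the price $p$ earns $\cL_m+Y(p)$ plus a constant. The menu we fixed is feasible at $p_0$ and maximizes both terms. Hence $p_0$ is the only solution of the second-stage problem, and every first-stage solution at $p_0$ maximizes $\cL_m$. Similarly, at the price $m$ and without \eqref{EQ}, profit equals $\cL_m$ plus a constant. Both theorems now follow from part (2) of Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
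Since $p\in(p^N,p^F)$, the single contract $\alpha\delta_0+(1-\alpha)\delta_p$ clears the market for some $\alpha\in(0,1)$. So there is an affine, strictly increasing $\alpha:\Theta\to(0,1)$ for which the menu $\mu^1_\theta=\alpha(\theta)\delta_0+(1-\alpha(\theta))\delta_p$ clears it. By \eqref{env}, this menu satisfies $Z(\theta,\tau)\ge\gamma(\tau-\theta)^2/2$ for some $\gamma>0$. Let $\Pi^1$ be its profit, and put $C=(\Pi(p)-\Pi^1)/\gamma$.

Let $\omega$ be the supremum in the statement. If $\omega\ge\gamma$, use $\mu^1$. Otherwise, mix an optimal menu with $\mu^1$, putting weight $\omega/\gamma$ on the latter. The mixture clears the market, earns $\Pi(p)-C\omega$, and satisfies $Z(\theta,\tau)\ge\omega(\tau-\theta)^2/2$.

Apply Lemma~\ref{lem:reduce} to the mixture. Take $B$ as in the proof of Theorem~\ref{thm:upper}(2). Choose $A$ so as to preserve $\ip{z_\theta}{\dot w(\theta)}$ and $\ip{z_\theta}{e}$ for all $e\in E$, which is $n+1$ conditions. The new contracts have at most $n+2$ items, and $R$, demand and profit are unchanged. Let $\xi_\theta$ be the change in $z_\theta$. Then $|\xi_\theta|\le1$, and $\xi_\theta$ is orthogonal to $\dot w(\theta)$ and to $E$. By Taylor's formula, the change in $Z(\theta,\tau)$ has absolute value
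\[
\big|\ip{\xi_\theta}{w(\tau)-w(\theta)}\big|=\Big|\int_\theta^\tau(\tau-t)\ip{\xi_\theta}{\ddot w(t)}\,dt\Big|\le\frac{\omega(\tau-\theta)^2}{2}.
\]
Hence the new menu satisfies \eqref{IC}.
\end{proof}

\end{document}
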